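\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theostar}{Theorem}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}
\def\cN{\mathcal N}\def\cL{\mathcal L}\def\cE{\mathcal E}
\def\cA{\mathcal A}\def\cM{\mathcal M}\def\cI{\mathcal I}
\def\sH{\mathsf H}\def\sZ{\mathsf Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tors}{\tau^{(2)}}

\title{Continuity of the twisted $L^2$-torsion on the character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the twisted $L^2$-torsion of an irreducible 3-manifold with infinite fundamental group and empty or incompressible toroidal boundary is continuous on its whole $\SL_d(\CC)$-character variety, for every $d$. This settles a question of L\"uck for these manifolds. No spectral gap is needed.
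\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, orientable, irreducible 3-manifold whose boundary is empty or a union of incompressible tori, and suppose that $\pi=\pi_1(M)$ is infinite. A representation $\rho\colon\pi\to\SL_d(\CC)$ twists the cellular chain complex of the universal cover. The Fuglede--Kadison determinants of the twisted differentials combine into the \emph{twisted $L^2$-torsion} $\tors(M,\rho)$. We study it as a function on the representation variety $R_d(M)$ and on the character variety $X_d(M)$, both with their analytic topology.

\subsection{Continuity of the $L^2$-torsion function}
The Fuglede--Kadison determinant is only upper semicontinuous. Wolfgang L\"uck asked whether twisted $L^2$-torsions are nevertheless continuous in the representation \cite[Problem 10.11]{Lueck}. Yi Liu proved continuity for the $L^2$-Alexander torsion \cite{Liu}. The main theorem of L\'eo B\'enard and Jean Raimbault \cite{BR} states that for hyperbolic $M$ the torsion is real-analytic near a holonomy character in $X_2(M)$, and they leave open its behaviour elsewhere. Jianru Duan \cite{Duan} then showed that it is positive on all of $R_d(M)$ and continuous on the subvariety of upper triangular representations. He records the general case as open. We settle it.

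\begin{theostar}\label{main}
For every $d$ the function $\rho\mapsto\log\tors(M,\rho)$ is continuous on all of $R_d(M)$, and it is the difference of two continuous plurisubharmonic functions. It descends to a continuous function on $X_d(M)$.
\end{theostar}

Like Liu and Duan, we use virtual fibering to reduce to a determinant $\det(1-T_\rho)$. We then pass to large finite covers and replace the fibered class by a nearby class which is \emph{not} fibered. For such classes we prove the following.

\begin{theostar}\label{core}
Let $G$ be the fundamental group of an orientable hyperbolic 3-manifold of finite volume and $\psi\colon G\to\ZZ$ a non-fibered epimorphism. Let $\psi(t)=1$, and let $A_0\subset\ker\psi$ be a finitely generated subgroup. Then $x\mapsto\det_{\cN G}(1-xt)$ is continuous on $M_n(\ell^1A_0)$.
\end{theostar}

The class $\psi$ splits $G$ over a geometrically finite subgroup $C$. We first show that a suitable conjugation over $\cN C$ lets one read the determinant from the \emph{large} singular values of $(xt)^N$, with an error independent of $N$. This step is inspired by operator scaling, as in the work of Leonid Gurvits \cite{Gurvits} and the determinant formula of Tobias Mai and Roland Speicher \cite{MS}. We then show that degenerating conjugations cannot lower these singular values too much. Here we use that far-apart conjugates of $C$ give independent subalgebras, an idea going back to Sorin Popa \cite{Popa}. Independence fails along the cusps, which need a separate argument.

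\subsection{Analyticity and the spectral gap}
Theorem \ref{main} cannot be improved to global analyticity. If $M$ is hyperbolic and $\phi$ is a fibered class, then $-\log\tors(M,e^{s\phi}\oplus e^{-s\phi})$ is a constant multiple of $|s|$ for large $|s|$, but equals $\operatorname{Vol}(M)/3\pi$ at $s=0$ \cite{DFL}.

For cusped manifolds the local question also needs care. The proof of analyticity in \cite{BR} rests on a spectral gap at the holonomy (Lemma 5.3 of the arXiv version), and this gap does not exist.

\begin{proposition}\label{nogap}
Let $M$ be hyperbolic with at least one cusp and let $\rho_0\in R_2(M)$ lift its holonomy. Then some combinatorial Laplacian of $C^{(2)}_*(M,\rho_0)$ is not invertible.
\end{proposition}

We therefore do not use the analyticity theorem of \cite{BR}. Theorem \ref{main} gives continuity at $\rho_0$ independently of it. We do not decide whether the torsion is analytic there, and our proof gives no modulus of continuity.

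\subsection*{Organisation of the paper}
Section \ref{sec:groups} describes the subgroups we need. Section \ref{sec:L2} collects facts on determinants and torsion and proves Proposition \ref{nogap}. In Section \ref{sec:fibered} we deduce Theorem \ref{main} from Theorem \ref{core}, which is proved in Section \ref{sec:core}.

\section{Preliminaries on hyperbolic 3-manifold groups}\label{sec:groups}

In this section $G,\psi,t,A_0$ are as in Theorem \ref{core}. We may assume $A_0\ne1$.

\subsection{A splitting}
The following is due to Bieri and Strebel \cite{BS}.

\begin{lemma}\label{split}
There are finitely generated subgroups $A_0\subset C\subset A\subset\ker\psi$ with $tCt^{-1}\subset A$ such that $G$ is the HNN extension of $A$ over $C$ with stable letter $t$.
\end{lemma}

\begin{proof}
Take a finite presentation on $t$ and elements $a_i\in\ker\psi$ which include generators of $A_0$. For some $l\ge1$, every relator is conjugate to a word in the $t^ja_it^{-j}$ with $0\le j\le l$. Let $A$ be generated by these elements, and $C$ by those with $j<l$. The relators hold in the HNN extension, so its natural map to $G$ has an inverse.
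\end{proof}

\subsection{Intersections of conjugates}
By tameness and Canary's covering theorem, a finitely generated subgroup of $G$ is geometrically finite or a virtual fiber (see \cite{AFW}). A virtual fiber inside $\ker\psi$ would have finite index in it, and $\psi$ would be fibered by Stallings' theorem. So all finitely generated subgroups of $\ker\psi$ are geometrically finite.

Call $g\in G$ \emph{free} if $C\cap gCg^{-1}=1$.

\begin{lemma}\label{groups}
There are a subgroup $C\subset C^+\subset\ker\psi$ and finitely many nontrivial elements $w_i\in C^+$ (none in the closed case) with the following property. For infinitely many $N>0$ there are $t_i\in\psi^{-1}(N)$ such that:
\begin{enumerate}
\item every element of $\psi^{-1}(N)$ outside $\bigcup_iC^+t_iC^+$ is free;
\item the group $\Lambda$ generated by $C^+$ and the $t_i$ is $\langle C^+,t_i\mid[t_i,w_i]=1\rangle$;
\item every reduced word $c_0t_i^ac_1t_j^bc_2$ of $\Lambda$ is free.
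\end{enumerate}
Here a word is reduced if its exponents are nonzero and no letter of $\langle w_i\rangle$ stands between two powers of $t_i$.
\end{lemma}

\begin{proof}
Fix a $G$-invariant family of disjoint horoballs at the cusps. The part of the convex hull of $C$ outside the horoballs is covered by the $C$-translates of a compact set $K$. If $C\cap gCg^{-1}$ contains a loxodromic element, its axis lies in this hull and in its $g$-translate, and it leaves the horoballs. Hence $CK\cap gCK\neq\emptyset$. So $g$ lies in one of finitely many double cosets of $C$, and $\psi(g)$ is bounded.

Let $\xi_j$ represent the finitely many $C$-orbits of parabolic fixed points of $C$, and let $P_j\cong\ZZ^2$ be the stabiliser of $\xi_j$ in $G$. If $C\cap gCg^{-1}$ contains a parabolic element, then some element of $CgC$ maps some $\xi_j$ to some $\xi_{j'}$. When $\psi(P_j)=0$, the value $\psi(g)$ is determined by $(j,j')$. So for large $N$ we may discard these points.

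Among the remaining points choose representatives $\xi_i$ for the $\ker\psi$-orbits, and let $w_i$ generate $P_i\cap\ker\psi$. Let $C^+$ be generated by $C$, the $w_i$, and finitely many elements of $\ker\psi$ carrying each remaining $\xi_j$ to its representative. Take $N$ large and in every $\psi(P_i)$, and choose $t_i\in P_i$ with $\psi(t_i)=N$. If $\psi(g)=N$ and $g\xi_j=\xi_{j'}$, then $\xi_j$ and $\xi_{j'}$ lie in one $\ker\psi$-orbit. This gives (1).

The $\xi_i$ are inequivalent rank one parabolic points of the geometrically finite group $C^+$, so they are doubly cusped \cite{BM}. That is, in a coordinate where $w_i$ is $z\mapsto z+1$ there is a set $U_i=\{|\operatorname{Im}z|>l\}$ in the domain of discontinuity of $C^+$, and the sets $cU_i$, for all $i$ and $c\in C^+/\langle w_i\rangle$, are disjoint. For large $N$, every nontrivial power of $t_i$ maps $\{|\operatorname{Im}z|\le l\}$ into $U_i$. Choose a point of the domain of discontinuity outside all the $cU_i$. A reduced word involving some $t_i$ sends it into one of these sets, which proves (2).

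Finally, if $c\in C^+$ and $c\langle w_j\rangle c^{-1}\cap\langle w_i\rangle\ne1$, then $c\xi_j=\xi_i$. So $i=j$ and $c\in\langle w_i\rangle$. With Britton's lemma this gives (3).
\end{proof}

\section{The $L^2$-torsion}\label{sec:L2}

\subsection{Determinants}
The von Neumann algebra $\cN G$ acts on $\ell^2G$ by left convolution. We normalise the trace on $M_n(\cN G)$ by $\tr1=n$. The following notions make sense in any finite von Neumann algebra with such a trace.

We write $\|u\|_p$ for the $L^p$-norms and $\rk u$ for the trace of the support of $u$. The singular numbers $\mu_s(u)$, $0<s<n$, are the decreasing rearrangement of $|u|$. They satisfy \cite{FK}
\[
\mu_{s+s'}(u+v)\le\mu_s(u)+\mu_{s'}(v),\qquad \mu_{s+s'}(uv)\le\mu_s(u)\mu_{s'}(v).
\]
Put
\[
\cL(u)=\tfrac12\tr\log(1+u^*u)=\tfrac12\int_0^n\log(1+\mu_s(u)^2)\,ds .
\]
Then $s\log\mu_s(u)\le\cL(u)$ and $\rk u=\lim_{R\to\infty}\cL(Ru)/\log R$. The Fuglede--Kadison determinant is multiplicative, and it is given by the decreasing limit
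\[
\log\det u=\lim_{R\to\infty}\bigl(\cL(Ru)-n\log R\bigr).
\]

\begin{lemma}\label{L}
\begin{enumerate}
\item $\cL(uv)\le\cL(u)+\cL(v)$ and $\cL(u+v)\le\cL(u)+\cL(v)+n$.
\item $|\cL(u)-\cL(v)|\le\sqrt n\,\|u-v\|_2$.
\item $\cL$ and $\log\det$ are plurisubharmonic.
\item For $X=X^*$, the function $(\theta,r)\mapsto\cL(e^re^{\theta X}ue^{-\theta X})$ is convex on $\RR^2$.
\item If $u$ is block triangular for a finite orthogonal decomposition, with diagonal part $u_=$, then $\cL(u_=)\le\cL(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\ge0$, monotonicity of $\det$ and the identity $\det(1+v^*v)=\det(1+vv^*)$ give
\[
\det(1+v^*(1+a)v)\le\det(1+a)\det(1+v^*v),
\]
and also $\det(1+a+b)\le\det(1+a)\det(1+b)$. These imply (1). The derivative of $\cL$ at $u$ is $v\mapsto\operatorname{Re}\tr((1+u^*u)^{-1}u^*v)$, whence (2). For holomorphic $u(z)$,
\[
\partial\bar\partial\,\tr\log(1+u^*u)=\tr\bigl((1+u^*u)^{-1}u'^*(1+uu^*)^{-1}u'\bigr)\ge0,
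\]
whence (3). The function in (4) extends to a plurisubharmonic function which is independent of the imaginary parts, so it is convex. For (5), apply the maximum principle on the unit disc to $\sum z^{|i-j|}u_{ij}$.
\end{proof}

By (1), the growth rate
\[
\lambda(u)=\inf_m\tfrac1m\cL(u^m)=\lim_m\tfrac1m\cL(u^m)
\]
exists and is invariant under similarity (compare \cite{HS}). By (2), it is upper semicontinuous for $\|\cdot\|_2$ on bounded sets.

\begin{lemma}\label{homog}
Let $\psi\colon G\to\ZZ$ be a homomorphism and let $S\in M_n(\cN G)$ be supported in $\psi^{-1}(N)$, with $N\ne0$. Then $\det(1-S^m)=\det(1-S)^m$ and $0\le\log\det(1-S)\le\lambda(S)$.
\end{lemma}

\begin{proof}
The automorphisms $g\mapsto z^{\psi(g)}g$ show that $\det(1-zS)$ is constant on $|z|=1$. Factoring $1-S^m$ gives the equality, and subharmonicity gives the lower bound. The upper bound follows from $\log\det(1-S^m)\le\cL(S^m)+n$.
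\end{proof}

\subsection{Twisted $L^2$-torsion}\label{subsec:twist}
For a matrix $u=\sum u_gg$ over $\CC\pi$ and a linear representation $\rho$, put $u_\rho=\sum(u_g\otimes\rho(g))g$. Applying this to the cellular boundary matrices gives the Hilbert complex $C_*^{(2)}(M,\rho)$, whose torsion is $\tors(M,\rho)$. We use the normalisation of \cite{BR}, which is inverse to that of \cite{Duan}.

The torsion is a simple homotopy invariant, satisfies a sum formula, is compatible with induction, and is raised to the power $k$ in a cover of degree $k$. A torus with infinite image in $\pi$ has torsion $1$. See \cite[Theorem 6.7]{Lueck} and \cite[Section 3]{Duan}. If $\gamma\in\pi$ has infinite order, Jensen's formula gives
\begin{equation}\label{mahler}
\log\det(1-\gamma_\rho)=\sum_{\xi}\log^+|\xi|,
\end{equation}
where $\xi$ runs over the eigenvalues of $\rho(\gamma)$. This function of $\rho$ is continuous and plurisubharmonic.

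\subsection{Proof of Proposition \ref{nogap}}
If all the Laplacians were invertible, $C^{(2)}_*(M,\rho_0)$ would be contractible. Since $\rho_0$ is self-dual, Poincar\'e duality would make the complex of $(M,\partial M)$ contractible, and hence also that of $\partial M$.

The latter is induced from the cusp groups $\ZZ^2$, and induction preserves spectra. On a cusp group, $\rho_0$ is triangular with a sign character on the diagonal. After Fourier transform, the boundary map to degree $0$ is a continuous matrix function on the dual torus which is not surjective at this character. So $0$ lies in the spectrum of the Laplacian in degree $0$, a contradiction. \qed

\section{JSJ decomposition and fibered manifolds}\label{sec:fibered}

In this section we prove Theorem \ref{main}, assuming Theorem \ref{core}.

\subsection{Reduction to fibered hyperbolic manifolds}
By geometrisation and the sum formula, $\log\tors$ is the sum of the contributions of the Seifert and hyperbolic pieces of $M$. A Seifert piece contributes a constant multiple of \eqref{mahler}, where $\gamma$ is its regular fiber \cite[Theorem 4.1]{Duan}.

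So assume that $M$ is hyperbolic. By the work of Agol and Wise (see \cite{AFW}), after passing to a finite cover we may assume that $M$ has a fibered class $\phi$ and that $\pi$ surjects onto the free group $\langle a,b\rangle$.

It suffices to prove the assertions about $R_d(M)$. Indeed, a continuous invariant function is constant on orbit closures, hence on the fibers of $R_d(M)\to X_d(M)$, and this map is a topological quotient map \cite{Neeman}.

\subsection{A matrix from a Markov partition}
The next lemma assembles known results.

\begin{lemma}\label{markov}
There are nontrivial elements $\gamma_i\in\pi$ and a finite directed graph $\Gamma$ whose edges $e$ carry labels $g_e\in\phi^{-1}(1)$, with the following properties.
\begin{enumerate}
\item Let $T$ be the adjacency matrix of $\Gamma$ with suitable weights $\pm g_e$. Then
\[
\log\tors(M,\rho)=-\log\det(1-T_\rho)+\sum_i\log\det(1-(\gamma_i)_\rho).
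\]
\item In any finite cover of $M$, the closed cone over the fibered face containing $\phi$ consists of the classes which are nonnegative on all directed cycles of the induced cover of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Markov partition for the pseudo-Anosov monodromy whose sides lie on separatrices of the singularities and punctures \cite[Expos\'es 9, 10]{FLP}, and let $\Gamma$ be its transition graph. Remove the singularities, cut along the unstable sides and collapse the stable segments. This is a homotopy equivalence onto a graph with one edge per rectangle, on which the monodromy induces a cellular map.

The mapping torus of this map is homotopy equivalent to the complement of the singular orbits in $M$. The equivalence is simple because the Whitehead group vanishes (Waldhausen). The chain complex of the mapping torus is the cone of a chain map given by $1-T$ on edges and $1-T'$ on vertices, where $T'$ describes a self-map of a finite set. Thus $\det(1-T'_\rho)$ is a product of factors \eqref{mahler}, one for each periodic orbit. Filling in each singular orbit adds one more such factor. All these determinants are at least $1$ by Lemma \ref{homog}, and (1) follows from the sum formula.

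Up to positive multiples, the directed cycles represent exactly the closed orbits of the suspension flow. So (2) is Fried's theorem that the cone over the fibered face is dual to the cone spanned by the closed orbits \cite[Expos\'e 14]{FLP}. For manifolds with boundary see \cite[Appendix A]{Landry}.
\end{proof}

The function $\rho\mapsto\log\det(1-T_\rho)$ is plurisubharmonic. It remains to prove that it is continuous.

\subsection{A non-fibered class close to $\phi$}
The Thurston norm is linear on a fibered cone, so the cone contains no line. Hence the directed cycles of $\Gamma$ span $H_1(M;\RR)$. After changing the basis $a,b$, we can fix a directed cycle $\gamma$ whose image in $\langle a,b\rangle$ has positive exponent sum in $a$ and zero exponent sum in $b$.

Let $L\ge1$, and let $G\subset\pi$ be the subgroup of elements whose exponent sum in $b$ is divisible by $L$. Restrict $T$ to $G$, using the powers of a preimage of $b$ as a transversal. We get a matrix $\widehat T$ associated with an $L$-fold cover $\widehat\Gamma$ of $\Gamma$, and $\gamma$ lifts to a cycle of $\widehat\Gamma$.

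In the corresponding cover of the rose, the loop $a$ has $L$ lifts. Counting signed passages through one of them defines a class $\psi_1\colon G\to\ZZ$. We choose the lift so that $\psi_1(\gamma)\ge1$. The sum of $|\psi_1|$ over the labels of $\widehat\Gamma$ is at most the total word length $J$ of the images of the $g_e$. The number $J$ does not depend on $L$.

For $\chi\in H^1(G;\RR)$ put
\[
F(\rho,\chi)=\log\det\nolimits_{\cN G}(1-\widehat T_{\rho e^\chi}).
\]
Then $F(\rho,0)=L\log\det(1-T_\rho)$. Twisting by $z^\phi$ multiplies $\widehat T$ by $z$ up to conjugation, so $F\ge0$ as in Lemma \ref{homog}.

As in \cite{Liu}, the function $s\mapsto F(\rho,s\psi_1)$ is convex: it is subharmonic in complex $s$ and independent of $\operatorname{Im}s$. Each edge contributes a term of rank $d$ to the twisted matrix, so Lemma \ref{L}(1) bounds this function by $dJ|s|+O(1)$. By convexity,
\begin{equation}\label{lip}
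|F(\rho,s\psi_1)-F(\rho,0)|\le dJ|s|.
\end{equation}

The class $\phi-u\psi_1$ is negative on $\gamma$ for $u>\phi(\gamma)$. So it lies on the boundary of the fibered cone for some rational $u\in(0,\phi(\gamma)]$. It is then nonzero, because $\psi_1$ factors through a surjection onto a nonabelian free group and so is not fibered. Let $\psi$ be its primitive positive multiple. A class on the boundary of a fibered cone is not fibered \cite{Thurston}, so Theorem \ref{core} applies to $\psi$.

\subsection{Proof of Theorem \ref{main}}
Let $U\subset R_d(M)$ be a bounded open set. Choose $s>0$ such that $e^{-s}\sum_e\|\rho(g_e)\|\le\frac12$ on $U$. This choice does not depend on $L$. Put $\chi=-su\psi_1$, so that $\chi=-s\phi$ on $\ker\psi$.

Pick $t\in G$ with $\psi(t)=1$. Since $\psi$ is nonnegative on directed cycles, we can conjugate $\widehat T$ by a diagonal matrix of powers of $t$ so that $\psi\ge0$ on every label. Then
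\[
\widehat T_{\rho e^\chi}=\sum_{j=0}^{l}y_jt^j,
\]
where the $y_j$ depend continuously on $\rho$ and have entries in $\CC A_0$, for a fixed finitely generated $A_0\subset\ker\psi$.

The entries of $y_0^m$ are sums over paths of length $m$ with labels in $\ker\psi$. By the choice of $s$, their $\ell^1$-norms are $O(2^{-m})$ uniformly on $U$. So $1-y_0$ is invertible over $\ell^1A_0$, and its inverse and its determinant are continuous on $U$. Put $x_j=(1-y_0)^{-1}y_j$. Taking a Schur complement gives
\[
\det\Bigl(1-\sum_{j\ge1}x_jt^j\Bigr)=\det(1-xt),
\]
where $x$ is the block matrix with first row $(x_1,\dots,x_l)$ and identity blocks just below the diagonal.

By Theorem \ref{core}, $F(\cdot,\chi)$ is continuous on $U$. By \eqref{lip},
\[
\Bigl|\log\det(1-T_\rho)-\frac{F(\rho,\chi)}L\Bigr|\le\frac{dJs\,\phi(\gamma)}L\qquad(\rho\in U).
\]
Letting $L\to\infty$ exhibits $\log\det(1-T_\rho)$ as a uniform limit of continuous functions on $U$. \qed

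\section{Determinants for a non-fibered class}\label{sec:core}

We keep the notation of Section \ref{sec:groups}. Theorem \ref{core} follows from the next two statements, which we prove in \ref{subsec:gauge} and \ref{subsec:limit}.

\begin{lemma}\label{gauge}
Let $x\in M_n(\cN A)$, $N\ge1$ and $S=(xt)^N$. There is a self-adjoint $X\in M_n(\cN C)$ such that
\[
\cL(e^XSe^{-X})\le\log\det(1-S)+6n.
\]
\end{lemma}

\begin{proposition}\label{limit}
Let $N$ be as in Lemma \ref{groups}, and let $S\in M_n(\ell^1G)$ be supported in $\psi^{-1}(N)$. Let $S_k\to S$ in $M_n(\cN G)$, and let $X_k\in M_n(\cN C)$ be self-adjoint. Then
\[
\lambda(S)\le\liminf_k\cL(e^{X_k}S_ke^{-X_k}).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{core}}
Let $x_k\to x$ in $M_n(\ell^1A_0)$. Put $S=(xt)^N$ and $S_k=(x_kt)^N$, and let $X_k$ be given by Lemma \ref{gauge} for $S_k$. Lemma \ref{homog} and Proposition \ref{limit} give
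\[
N\log\det(1-xt)\le\lambda(S)\le N\liminf_k\log\det(1-x_kt)+6n.
\]
Dividing by $N$ and letting $N\to\infty$ proves lower semicontinuity. Upper semicontinuity always holds. \qed

\subsection{Proof of Lemma \ref{gauge}}\label{subsec:gauge}
The Bass--Serre tree of the splitting has vertices $Ag$ and an edge $Cg$ from $Ag$ to $Atg$. Left multiplication by an element of $At$ sends $g$ to an element whose edge starts where $Cg$ ends.

Let $Q$ be the projection of $\ell^2(G)^n$ onto $\ell^2(C)^n$. Remove the edge $C$ from the tree. Let $P$ be the projection onto the span of those $g$ with $N\mid\psi(g)$ whose edge lies in the component containing $At$. The operator $S$ moves edges $N$ steps forward. Starting from a level divisible by $N$, it cannot jump over the edge $C$. Hence $PS=S(P+Q)$. Both projections commute with $M_n(\cN C)$.

For invertible $h\in M_n(\cN C)$ and $\eta>0$, put $y=1-hSh^{-1}$ and
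\[
\Sigma=(\eta^2+y^*y)^{-1},\qquad \Sigma'=(\eta^2+yy^*)^{-1},\qquad \Phi_\eta(h)=\tfrac12\tr\log(\eta^2+y^*y).
\]
Let $a$ and $a'$ be the conditional expectations of $\eta^2\Sigma$ and $\eta^2\Sigma'$ onto $M_n(\cN C)$, that is, their compressions by $Q$. They lie between $0$ and $1$. From $Q=y(P+Q)-Py$ we get
\[
\eta\,\Sigma'^{1/2}Q\Sigma^{1/2}=(\Sigma'^{1/2}y)(P+Q)(\eta\Sigma^{1/2})-(\eta\Sigma'^{1/2})P(y\Sigma^{1/2}).
\]
Every factor on the right is a contraction. So $\|a'^{1/2}a^{1/2}\|\le2\eta$, and
\begin{equation}\label{energy}
\tr(aa')\le4n\eta^2 .
\end{equation}

If $\dot h=Zh$ with $Z=Z^*\in M_n(\cN C)$, then $\dot y=Zy-yZ$ and $\dot\Phi_\eta=\tr(Z(a-a'))$. The equation $\dot h=(a'-a)h$ has solutions for all time, since $\|a'-a\|\le1$. Along them $\dot\Phi_\eta=-\|a-a'\|_2^2$, while $\Phi_\eta\ge n\log\eta$.

So, starting from any $h$ and without increasing $\Phi_\eta$, we reach a point where $\|a-a'\|_2\le\sqrt n\,\eta^2$. There \eqref{energy} gives $\tr(a^2)\le5n\eta^2$, so $\tr a\le3n\eta$ and
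\[
\Phi_{2\eta}-\Phi_\eta=\tfrac12\tr\log(1+3\eta^2\Sigma)\le\tfrac32\tr a\le\tfrac92n\eta.
\]
Thus $\inf\Phi_{2\eta}\le\inf\Phi_\eta+\frac92n\eta$. Summing over $\eta=\frac12,\frac14,\dots$ gives
\[
\inf\Phi_1\le\lim_{\eta\to0}\Phi_\eta(1)+\tfrac92n=\log\det(1-S)+\tfrac92n.
\]
Finally $\cL(hSh^{-1})\le\Phi_1(h)+\frac n2\log3$, and we may replace $h$ by $|h|=e^X$. \qed

\subsection{Proof of Proposition \ref{limit}}\label{subsec:limit}
At index $k$ we write $\sigma_\theta(u)=e^{\theta X_k}ue^{-\theta X_k}$. After passing to a subsequence we may assume that $\cL(\sigma_1S_k)$ converges to a finite number $c$. From now on, limits in $k$ are taken along a free ultrafilter, and $\cM$ is the tracial ultrapower of $M_n(\cN G)$.

Let $H$ be the restriction of $S$ to $\bigcup_iC^+t_iC^+$. By Lemma \ref{groups}(1), $S-H$ is supported on free elements.

\subsubsection{The spectral scale of $X_k$}
Since $\cN C$ is diffuse, we can write $X_k=\int_0^nq_k\,de_k$. Here $q_k$ is nondecreasing, and $e_k$ is a projection-valued measure on $(0,n)$ with values in $M_n(\cN C)$ and $\tr e_k(E)=|E|$. Put $e(E)=(e_k(E))_k\in\cM$. On $(0,n)^2$ define a function $\delta_k$ and a measure $\nu_k$ by
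\[
\delta_k(s,s')=q_k(s)-q_k(s'),\qquad \nu_k(E\times E')=\|e_k(E)S_ke_k(E')\|_2^2 .
\]

\begin{lemma}\label{tail}
We have $\nu_k(\delta_k>\ell)=O(1/\ell)$ as $\ell\to\infty$, uniformly in $k$.
\end{lemma}

\begin{proof}
Write $X=X_k$ and $Y=\frac12\log(e^{2X}+S_k^*e^{2X}S_k)$. The logarithm is operator monotone, so $Y\ge X$. Hence $\|Y-X\|_1=\tr(Y-X)=\cL(\sigma_1S_k)$, which is bounded. Also $\|e^XS_ke^{-Y}\|\le1$.

For self-adjoint $Z$, let $m_Z$ be the positive measure on $\RR$ with Fourier transform $\xi\mapsto\tr(S_k^*e^{i\xi X}S_ke^{-i\xi Z})$. Then $m_X$ is the image of $\nu_k$ under $\delta_k$, and $\int e^{2r}dm_Y(r)\le n$. The Fourier transforms of $m_X$ and $m_Y$ differ by at most $|\xi|\,\|S_k\|^2\|Y-X\|_1$.

Let $\varphi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The Fourier transform of $\varphi'$ is integrable, so the integrals of $\varphi(r/\ell)$ against $m_X$ and $m_Y$ differ by $O(1/\ell)$. The integral against $m_Y$ is at most $ne^{-\ell}$.
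\end{proof}

Given a finite partition of $(0,n)$ into intervals, write $u=u_>+u_=+u_<$, where $u_>=\sum_{I>I'}e_k(I)ue_k(I')$ and similarly for the other two terms. A choice of partition for each $k$ defines a conditional expectation $(u_k)\mapsto((u_k)_=)$ of $\cM$. Call $(u_k)$ \emph{triangular} for these partitions if $\|(u_k)_>\|_2\to0$.

Triangular elements form an algebra on which this expectation is multiplicative. Indeed,
\[
(uv)_>=(u_>v+uv_>)_>-u_>v_>,\qquad (uv)_=-u_=v_==(u_>v_<+u_<v_>)_= .
\]
Pairing the first identity with the bounded operator $uv$ shows that $\|(uv)_>\|_2\to0$. In the second, the left side is bounded and the right side tends to $0$ in $L^1$.

\subsubsection{An upper bound for $\lambda(S)$}
Consider the open set of points having a neighbourhood $(s',s'')$ with $\lim_k\delta_k(s'',s')<\infty$. Let $I_1,I_2,\dots$ be its components and $\Delta$ its complement in $(0,n)$. Put $p_k=e_k(\Delta)$ and $p=e(\Delta)$.

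Choose successively finer finite partitions $\cI_l$, independent of $k$, whose cut points lie in $\Delta$. We require these cut points to form a dense subset of $\Delta$ containing all endpoints of the $I_j$ in $(0,n)$. The associated expectations converge pointwise in $L^2$ to an expectation $\cE_1$, and
\[
\cE_1(u)=\sum_je(I_j)ue(I_j)+p\,\cE_1(u).
\]

Across a cut point $\delta_k$ tends to infinity. By Lemma \ref{tail}, $S$ is therefore triangular for each $\cI_l$. In $\cM$, its diagonal part is then a norm limit of elements similar to $S$. Upper semicontinuity of $\lambda$ gives $\lambda(S)\le\lambda(\cE_1S)$. With $V_j=e(I_j)Se(I_j)$ and $B=p\,\cE_1(S)$, we obtain
\begin{equation}\label{upper}
\lambda(S)\le\sum_j\lambda(V_j)+\lambda(B).
\end{equation}

We also have
\begin{equation}\label{mixing}
p\,\cE_1(u)=0\quad\text{if $u\in M_n(\cN G)$ is supported on free elements.}
\end{equation}
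By linearity and $L^2$-density, it suffices to treat the matrix $u$ whose only nonzero entry is a free element $g$, in position $(i,j)$. For a projection $f\in M_n(\cN C)$,
\[
\|fuf\|_2^2=\tr(f_{ii}\,gf_{jj}g^{-1})=\tr(f_{ii})\tr(f_{jj})\le(\tr f)^2 .
\]
So $\|p\,\cE_1(u)\|_2^2\le\sum_{I\in\cI_l}|I\cap\Delta|^2$, which tends to $0$ as $l\to\infty$.

\subsubsection{A lower bound for $c$}
Put $U_k=\sum_je_k(I_j)Se_k(I_j)+p_kHp_k$. By \eqref{mixing}, $\cE_1((S_k-U_k)_k)=0$.

Given $K_k\ge1$ and $y_k\in[0,K_k)$, partition $(0,n)$ into \emph{windows} according to the value of $\lfloor(q_k-y_k)/K_k\rfloor$. Let $\cE_2$ be the associated expectation. From now on the subscripts $>,=,<$ refer to the windows. We can choose $K_k\to\infty$ and $y_k$ so that:
\begin{enumerate}
\item[(a)] $\cE_2=\cE_1\cE_2=\cE_2\cE_1$;
\item[(b)] $e^{K_k}\|(S_k-U_k)_=\|_2\to0$;
\item[(c)] the integral of $\min(1,e^{2\delta_k})\,d\nu_k$ over the pairs of points in different windows tends to $0$.
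\end{enumerate}

To see this, suppose first that $K_k$ is constant or grows slowly enough. For each cut point $s$ of the $\cI_l$ and each $\varepsilon>0$, we eventually have $\delta_k(s+\varepsilon,s-\varepsilon)>K_k$. So the window containing $s$ extends by at most $\varepsilon$ on one side of $s$. Hence $\cE_2(u)$ commutes with $e((0,s))$. Since $\cE_1$ and $\cE_2$ commute, (a) holds for any $y_k$.

In particular, for constant $K_k$ we have $\sup_{y_k}\|(S_k-U_k)_=\|_2\to0$. A diagonal argument gives (b), for all $y_k$, if $K_k$ grows slowly enough. Finally, the average over $y_k$ of the integral in (c) is
\[
\int\min(1,|\delta_k|/K_k)\min(1,e^{2\delta_k})\,d\nu_k,
\]
which tends to $0$ by Lemma \ref{tail}. This lets us choose $y_k$.

By (c), $S$ is triangular for the windows and $\|\sigma_1((S_k)_<)\|_2\to0$. Also by (c), the sequence $V_{j,k}=(e_k(I_j)Se_k(I_j))_=$ represents $V_j$, because $\delta_k$ stays bounded on compact subsets of $I_j\times I_j$. Put $B_k=(p_kHp_k)_=$. Lemma \ref{L}(2),(5) and (b) give
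\begin{equation}\label{lower}
c\ge\lim_k\cL(\sigma_1((U_k)_=))\ge\sum_j\lim_k\cL(\sigma_1V_{j,k})+\lim_k\cL(\sigma_1B_k).
\end{equation}
It remains to compare \eqref{upper} and \eqref{lower} term by term.

\subsubsection{The terms $V_j$}
Let $I\subset I_j$ be a compact interval with $|I_j\setminus I|\le\beta$. The oscillation of $q_k$ on $I$ stays bounded. So
\[
\cL\bigl(e_k(I)V_{j,k}^me_k(I)\bigr)\le m\,\cL(\sigma_1V_{j,k})+O(1),
\]
where the constant is independent of $k$ and $m$. The operator on the left differs from $V_{j,k}^m$ by one of rank at most $2\beta$ and norm at most $2\|S\|^m$. Therefore
\[
\lambda(V_j)\le\lim_k\cL(\sigma_1V_{j,k})+2\beta\log^+\|S\|,
\]
and we let $\beta\to0$.

In the closed case $H=0$, so $B=0$ by \eqref{mixing} and the proof is complete. In general it remains to show that
\begin{equation}\label{cusp}
\lambda(B)\le\lim_k\cL(\sigma_1B_k).
\end{equation}

\subsubsection{A calculus along the cusps}
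Let $\cA$ be the algebra of those $u\in M_n(\cN G)$ which are triangular for the windows and for every $\cI_l$. The maps $\Pi_1=p\,\cE_1$ and $\Pi_2=p\,\cE_2$ are homomorphisms on $\cA$. By \eqref{mixing} and (a), they kill elements supported on free elements.

Restriction to a union of double cosets of $C$ is an orthogonal projection in $L^2$ which commutes with $M_n(\cN C)$ on both sides. So a bounded restriction of this kind of an element of $\cA$ lies in $\cA$. In particular $H\in\cA$, and $B=\Pi_1H$.

For $u\in\cA$, the element $v=\Pi_1u$ is triangular for the windows, and $\cE_2v=\Pi_2u$. Lemma \ref{L}(2),(5) gives $\cL(R\,\Pi_2u)\le\cL(R\,\Pi_1u)$ for all $R$. Hence
\begin{equation}\label{rank}
\rk\Pi_2u\le\rk\Pi_1u\qquad(u\in\cA).
\end{equation}

Identify $\bigoplus_i\cN\langle w_i\rangle$ with $L^\infty(\Omega)$, where $\Omega$ is a disjoint union of circles. Consider families of matrices $\sZ=(\sZ_i(c,c'))$, where $c,c'$ run over a transversal for $C^+/\langle w_i\rangle$ and the entries lie in $M_n(\cN\langle w_i\rangle)$ and have summable norms. They form an algebra over $L^\infty(\Omega)$, and each is a field of Hilbert--Schmidt operators $\sZ(w)$, $w\in\Omega$. For $a\in\ZZ$ put
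\[
\iota_a(\sZ)=\sum_{i,c,c'}c\,\sZ_i(c,c')\,t_i^a\,c'^{-1}.
\]
For $a\neq0$, Lemma \ref{groups}(2) gives $\|\iota_a(\sZ)\|_2^2=\int_\Omega\|\sZ(w)\|_{\rm HS}^2\,dw$. Since $S$ has entries in $\ell^1G$, we have $H=\iota_1(\sH)$ for such a family $\sH$.

Let $F\in L^\infty(\Omega)[z]$. We write $[a,F]=\iota_a(F(\sH))$ when $a\ne0$ and $z\mid F$, or when $a=0$ and $z^2\mid F$.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item Let $a\ne0$ and let $\alpha\in L^\infty(\Omega)$ be unitary. There is a trace-preserving $*$-endomorphism of $M_n(\cN\Lambda)$ which fixes $M_n(\cN C^+)$ pointwise and sends $H$ to $[a,\alpha z]$.
\item Every $[a,F]$ lies in $\cA$, and for $\Pi=\Pi_1$ or $\Pi_2$ we have
\[
\Pi[a,F]\cdot\Pi[b,F']=\Pi[a+b,FF'].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{groups}(2), $t_i\mapsto\alpha_it_i^a$ defines a homomorphism from $\Lambda$ to the unitary group of $\cN\Lambda$ which is the identity on $C^+$. It sends a reduced word to an element supported on reduced words with the same number of syllables. So it preserves the trace, and (1) follows.

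Every $\alpha$ with $|\alpha|\le1$ is the mean of two unitaries. Hence (1) shows that $[a,\alpha z]\in\cA$ for all $\alpha$ and all $a\ne0$.

For $a,b\ne0$, expanding the product shows that $[a,F][b,F']-[a+b,FF']$ is supported on reduced words $c_0t_i^ac_1t_j^bc_2$. These are free by Lemma \ref{groups}(3). Moreover $[a+b,FF']$ is a restriction of the product to a union of double cosets of $C$. By induction on the degree, all $[a,F]$ lie in $\cA$, and the formula holds when $a,b\ne0$.

If an index vanishes, write $\Pi[0,\alpha z^j]=\Pi[l,\alpha z]\,\Pi[-l,z^{j-1}]$. Choose the integers $l$ so that no intermediate index vanishes, and multiply one factor at a time.
\end{proof}

\subsubsection{Conclusion of the proof of Proposition \ref{limit}}
Fix $\theta\in(0,1)$, and put
\[
\ell^+(s)=\limsup_m\tfrac1m\log^+\mu_s(B^m),\qquad
\ell^-(s)=\liminf_m\tfrac1m\lim_k\log^+\mu_s(\sigma_\theta B_k^m).
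\]
We claim that for all $s,\beta>0$,
\begin{equation}\label{claim}
\ell^+(s+6\beta)\le\ell^-(s).
\end{equation}
Granting this, let $\beta\to0$. Fatou's lemma, which along the ultrafilter applies to monotone functions, and Lemma \ref{L}(1) give
\[
\lambda(B)\le\int\ell^+\le\int\ell^-\le\lim_k\cL(\sigma_\theta B_k).
\]
By Lemma \ref{L}(4), the last term is at most $(1-\theta)\sup_k\cL(B_k)+\theta\lim_k\cL(\sigma_1B_k)$. Letting $\theta\to1$ proves \eqref{cusp}.

To prove \eqref{claim}, fix $r>1$ and $\beta>0$. For $w\in\Omega$ let
\[
f_w(z)=\prod_\xi(1-z^2/\xi^2),
\]
where $\xi$ runs, with multiplicity, over the finitely many eigenvalues of $\sH(w)$ with $|\xi|\ge r$. The operator $f_w(\sH(w))$ kills the corresponding generalised eigenspaces. So $\|\sH(w)^mf_w(\sH(w))\|_{\rm HS}=O(r^m)$ for each $w$.

Let $\Omega_D$ be the set where $\deg f_w\le D$ and this norm is at most $Dr^m$ for all $m\ge1$. These sets exhaust $\Omega$. Fix $D$ so large that $B'=\Pi_1[1,1_{\Omega\setminus\Omega_D}z]$ satisfies $\cL(B')\le\beta\log r$. Redefine $f_w=1$ outside $\Omega_D$, so that $f\in L^\infty(\Omega)[z]$. Put
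\[
Z=p+\Pi_1[0,f-1],\qquad \kappa=\tr p-\rk Z.
\]
We show that the number $\kappa$ controls both sides of \eqref{claim}.

\emph{The singular numbers of $B^m$.} By Lemma \ref{calculus},
\[
B^mZ=\Pi_1[m,1_{\Omega_D}z^mf]+B'^m .
\]
The first term has $L^2$-norm $O(r^m)$. The second satisfies $\cL(B'^m)\le m\beta\log r$, so $\mu_\beta(B'^m)\le r^m$. Hence $\mu_{2\beta}(B^mZ)=O(r^m)$. There is a bounded $Z'$ with $\rk(p-ZZ')\le\kappa+\beta$, and therefore
\begin{equation}\label{small}
\mu_{\kappa+3\beta}(B^m)=O(r^m).
\end{equation}

\emph{The singular numbers of $\sigma_\theta B_k^m$.} Assume $\kappa>3\beta$. In the monomial basis of $\CC[z]/(f_w)$, multiplication by $z^{-1}$ has uniformly bounded entries and spectral radius at most $1/r$. So there is a polynomial $F_m=\sum_{j=1}^D\alpha_jz^j$ with
\[
z^mF_m\equiv1\pmod f,\qquad \|\alpha_j\|_\infty\le\varepsilon_m:=\mathrm{const}\cdot m^Dr^{-m}.
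\]
Write $1-z^mF_m=f'f$. Then $f'\in L^\infty(\Omega)[z]$ and $f'\equiv1\pmod{z^2}$. By Lemma \ref{calculus},
\[
\Pi_1\bigl(1-[0,z^mF_m]\bigr)=\bigl(p+\Pi_1[0,f'-1]\bigr)Z .
\]
By \eqref{rank}, the element $\Pi_2(1-[0,z^mF_m])$ therefore has rank at most $\tr p-\kappa$. It is represented by
\[
W_k=p_k-Y_kB_k^m,\qquad\text{where}\quad Y_k=\sum_{j=1}^D\bigl(p_k[1-m-j,\alpha_jz]p_k\bigr)_=\,B_k^{j-1}.
\]

After division by $\varepsilon_m$, the first factor in each summand is the mean of two images of $B_k$ under the endomorphisms of Lemma \ref{calculus}(1). These endomorphisms commute with $\sigma_\theta$ and $\sigma_1$ and preserve $\cL$. By \eqref{lower} and Lemma \ref{L}(1),(4), the quantities $\lim_k\cL(\sigma_\theta Y_k/\varepsilon_m)$ and $\lim_k\cL(\sigma_1Y_k/\varepsilon_m)$ are therefore bounded independently of $m$. Consequently $\lim_k\cL(\sigma_1W_k)<\infty$ for each $m$, and
\[
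\lim_k\mu_\beta(\sigma_\theta Y_k)=O(\varepsilon_m).
\]

For fixed $m$ and $R\to\infty$, Lemma \ref{L}(4) gives
\begin{align*}
\lim_k\cL(R^{1-\theta}\sigma_\theta W_k)&\le(1-\theta)\lim_k\cL(RW_k)+\theta\lim_k\cL(\sigma_1W_k)\\
&\le(\tr p-\kappa)\log R^{1-\theta}+O(1).
\end{align*}
This forces $\lim_k\mu_{\tr p-\kappa+\beta}(\sigma_\theta W_k)=0$. On the other hand, $p_k=\sigma_\theta W_k+\sigma_\theta Y_k\cdot\sigma_\theta B_k^m$, so
\[
1=\mu_{\tr p-\beta}(p_k)\le\mu_{\tr p-\kappa+\beta}(\sigma_\theta W_k)+\mu_\beta(\sigma_\theta Y_k)\,\mu_{\kappa-3\beta}(\sigma_\theta B_k^m).
\]
It follows that
\begin{equation}\label{large}
\lim_k\mu_{\kappa-3\beta}(\sigma_\theta B_k^m)\ge\mathrm{const}\cdot m^{-D}r^m,
\end{equation}
with a positive constant independent of $m$.

Now suppose that $\ell^+(s+6\beta)>\log r$. Then \eqref{small} gives $s<\kappa-3\beta$, and \eqref{large} gives $\ell^-(s)\ge\log r$. Since $r>1$ was arbitrary, this proves \eqref{claim}, and with it Proposition \ref{limit}. \qed

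\end{document}
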